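\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbf{H}^2_{\mathbb C}}
\newcommand{\PU}{\mathbf{PU}(2,1)}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\HC}{\operatorname{HC}}
\newcommand{\thk}{\mathrm{th}}

\title[Orbifolds with a given manifold at infinity]{Finiteness of complex hyperbolic orbifolds with a given three-manifold at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a 3-manifold, closed or cusped, is the manifold at infinity of only finitely many geometrically finite complex hyperbolic orbifolds, up to homotopy equivalence fixing the boundary. Here the orbifolds have isolated singular points and no cusp of full rank. In particular, only finitely many groups give such spherical CR uniformizations of one manifold.

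Moreover, when the manifold at infinity is hyperbolic, its volume bounds the Euler characteristic of the orbifold.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
A hyperbolic structure of finite volume on a 3-manifold is determined by the topology. One would like to know how much of this rigidity survives for other geometric structures. A \emph{spherical CR-structure} is an atlas with values in the sphere $\partial\HH$ and with transition maps in $\PU$. The most important ones come from discrete groups. Suppose that $\Gamma<\PU$ is discrete and acts freely on its domain of discontinuity $\Omega\neq\emptyset$. Then $\Omega/\Gamma$ is the \emph{manifold at infinity} of the orbifold $X=\HH/\Gamma$. A homeomorphism $M\cong\Omega/\Gamma$ is a \emph{spherical CR uniformization} of $M$, and it has a holonomy $\rho:\pi_1(M)\to\Gamma$.

There are two basic questions: which manifolds $M$ occur, and how much $M$ remembers about $\Gamma$. Most work has gone into the first, by computing $M$ for explicit groups. The first hyperbolic examples are due to Schwartz \cite{S1,S2}, and the following result is typical.

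\begin{thm}[Ma and Xie \cite{MX1}]
The even subgroups of the complex hyperbolic triangle groups $\Delta_{3,4,4;\infty}$ and $\Delta_{3,4,6;\infty}$ have the census manifolds $m038$ and $s090$ at infinity.
\end{thm}

Infinite families of Dehn fillings are treated in \cite{S2,Ac,MX2}, and further examples in \cite{QA}. These computations also show that $M$ does not determine $X$.

\begin{thm}[Schwartz \cite{S1}, Parker and Will \cite{PW}]
The Whitehead link complement is the manifold at infinity of two non-isometric complex hyperbolic orbifolds.
\end{thm}

\begin{thm}[Deraux and Falbel \cite{DF}, Deraux \cite{D2}]\label{thm:deraux}
The figure eight knot complement is the manifold at infinity of uncountably many pairwise non-conjugate subgroups of $\PU$.
\end{thm}

The groups in Theorem \ref{thm:deraux} are deformations of one another. To my knowledge it was not known whether one manifold can be uniformized by infinitely many non-isomorphic groups. The purpose of this paper is to show that it cannot, in the following class.

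\begin{defn}
A discrete group $G<\PU$, or the orbifold $\HH/G$, is \emph{admissible} if
\begin{itemize}
\item[(A1)] every non-trivial element of finite order has a single fixed point in $\HH$;
\item[(A2)] every parabolic subgroup is virtually abelian, that is, no cusp has full rank.
\end{itemize}
\end{defn}

Condition (A1) is part of the definition of a uniformization in \cite{D1}. Condition (A2) holds for convex cocompact groups and for groups with cyclic cusps. The main results are the following.

\begin{thm}\label{thm:main}
Let $M$ be a connected 3-manifold. Consider all spherical CR uniformizations of $M$ by admissible geometrically finite groups. Their holonomies are surjective and have only finitely many distinct kernels.

Consequently these groups fall into finitely many isomorphism classes, and the orbifolds $(\HH\cup\Omega)/\Gamma$ fall into finitely many homotopy types relative to $M$.
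\end{thm}

\begin{thm}\label{thm:euler}
For every $V$ there is a constant $C(V)$ with the following property. If $\Gamma$ is admissible and geometrically finite, and its manifold at infinity is hyperbolic of volume at most $V$, then the orbifold Euler characteristic satisfies $|\chi(\HH/\Gamma)|\le C(V)$.
\end{thm}

The proof runs as follows. Straightening a triangulation of $M$ inside $X$ gives a cycle whose size depends only on $M$. The intersection form of $X$ vanishes on the region outside this cycle. The analytic step shows that a set of finite volume cannot split a complex hyperbolic orbifold into two infinite pieces if the intersection form vanishes on one of them. Such a splitting produces a pluriharmonic function. A curvature identity forces this function to have many critical points, and these carry a non-zero $L^2$ intersection form. We deduce that $H_3$ vanishes, modulo thin parts, in every cover of every geometric limit of the orbifolds bounded by $M$.

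Infinitely many holonomies would be specializations of one generic representation, with image $L$. The vanishing of $H_3$ and Poincar\'e duality show that the kernel of $L\to\Gamma$ has no non-zero homomorphism to $\Q$. This kernel is a congruence subgroup in characteristic zero, so it is trivial.

\subsection{Discussion of related topics}
We make some remarks on these results.

1. Theorem \ref{thm:main} has no analogue for classical Kleinian groups. A closed surface of genus two bounds convex cocompact hyperbolic 3-manifolds with infinitely many different fundamental groups. Nor does the theorem follow from pseudoconvexity, since some contact 3-manifolds have Stein fillings of arbitrarily large Euler characteristic \cite{BV}. By Theorem \ref{thm:deraux}, isomorphism cannot be replaced by conjugacy.

2. Several ideas are borrowed. Bounding the image of a group by straightened triangles goes back to Thurston and Cooper \cite{Co}, and Agol and Liu \cite{AL} used it for a finiteness theorem on knot groups. Bowen \cite{Bo} derived isoperimetric inequalities from $L^2$-Betti numbers, as we do in Lemma \ref{lem:poincare}. Pluriharmonic functions on K\"ahler manifolds with several ends come from Gromov \cite{Gr} and Napier and Ramachandran \cite{NR}. Section \ref{sec:critical} is a quantitative non-compact relative of the theorems of Liu \cite{Liu} and Koziarz and Mok \cite{KM} that compact ball quotients have no holomorphic submersions onto curves. Its identity starts, as in \cite{KM}, from a form whose square vanishes. The use of duality with residual nilpotence is in the spirit of Gordon \cite{Go}.

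3. The proofs use compactness, so the bounds are not effective. They do not count deformation classes, and they do not decide which manifolds are uniformizable. Groups containing reflections in complex lines, or having cusps of full rank, are not treated. Both $\chi$ and volume are multiplicative under finite covers, which suggests the following.

\begin{conj}
In Theorem \ref{thm:euler} one can take $C(V)$ linear in $V$.
\end{conj}

Section \ref{sec:back} collects background. Section \ref{sec:outer} studies the region outside the straightened cycle. Sections \ref{sec:pluri} and \ref{sec:critical} contain the analysis. Theorem \ref{thm:euler} is proved in Section \ref{sec:limits} and Theorem \ref{thm:main} in Section \ref{sec:finite}.

\section{Background}\label{sec:back}
General references are \cite{Bow,Ka} for discrete groups and \cite{Lu} for $L^2$-invariants.

\subsection{The complex hyperbolic plane}
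We use the unit ball, with sectional curvature in $[-4,-1]$. Put $dd^c=i\partial\bar\partial$ and $\omega=-dd^c\log(1-|z|^2)$. The norm of $\alpha=A_1dz_1+A_2dz_2$ is given by
\begin{equation}\label{eq:norm}
|\alpha|^2=(1-|z|^2)\left(|A_1|^2+|A_2|^2-|z_1A_1+z_2A_2|^2\right).
\end{equation}
We write $B_r(x)$ for a ball, $N_r(A)$ for a closed neighbourhood, and $\partial A$ for the frontier of a set. The letters $c,C$ denote positive constants that may change. A positive harmonic function on $\HH$ satisfies the Harnack inequality $|\nabla h|\le Ch$.

Homology of an orbifold $Y=\HH/G$ is taken with coefficients in $\Q G$-modules, so Poincar\'e duality holds. Finitely generated linear groups are residually finite. Hence a neighbourhood of any compact subset of $Y$ has finite covers that are manifolds with injectivity radius as large as we like over that subset. We call these \emph{deep} covers.

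\subsection{Thick and thin parts}
Let $Y=\HH/G$ be admissible. Fix $\mu>0$ with $10\mu$ less than the Margulis constant. For $\nu\le4\mu$ let $T(\nu)\subset Y$ be the image of the set of points moved less than $\nu$ by a non-trivial element. Put $Y_{\thk}=Y\setminus T(\mu)$. By the Margulis lemma, each component of $T(\nu)$ has the form $\tilde T/P$ with $\tilde T$ contractible, and is of one of two kinds.
\begin{itemize}
\item A \emph{tube} is relatively compact. The group $P$ is finite and fixes a point, or is infinite cyclic or dihedral and preserves a geodesic. This point or geodesic is the \emph{core}.
\item In a \emph{cusp}, $P$ is a torsion-free parabolic group of rank one or two. Its fixed point $q$ is the core, and the closure of $\tilde T$ meets $\partial\HH$ only at $q$.
\end{itemize}
Each ray leaving the core orthogonally meets $\tilde T$ in an initial segment. The frontier of a cusp is homeomorphic to the quotient of the Heisenberg group by $P$. It is not compact, and it has one end if the rank is one. All these frontiers are connected. So $Y_{\thk}$ is connected, and it is compact only if $Y$ is.

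In a cusp, the volume of unit balls decays exponentially along rays going to $q$. By (A2), an orbit $Po$ stays near a vertical plane of the Heisenberg group. Hence any ball of radius $R$ contains at most $Ce^{3R}$ points of $Po$.

Call a closed set $A\subset Y$ \emph{light} if $\vol N_1(A)<\infty$.

\begin{lem}\label{lem:thin}
The following hold with constants independent of $Y$.
\begin{itemize}
\item[(a)] $\int u^2\le C\int|\nabla u|^2$ for compactly supported Lipschitz $u$ vanishing on $Y_{\thk}$.
\item[(b)] On $T(\mu)$ we have $\omega=d\beta$ with $\beta$ bounded.
\item[(c)] $\vol A\le C\vol N_1\big(\partial A\cup(A\cap Y_{\thk})\big)$ for every closed set $A$.
\item[(d)] $\vol N_R(A)\le C_R\vol N_1(A)$. If $A$ is light, then $A\cap N_R(Y_{\thk})$ is compact.
\end{itemize}
\end{lem}

\begin{proof}
Let $r$ be the distance from the core, or a Busemann function in a cusp. Then $\Delta r\ge c$, and the flow of $\nabla r$ expands the level sets exponentially. Integrating $u^2\Delta r$ by parts gives (a). The homotopy formula for the reversed flow gives (b), since $\omega$ vanishes on the core.

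For (c), put $D=\partial A\cup(A\cap Y_{\thk})$. The outward ray from a point of $A\setminus N_1(D)$ reaches $D$, and just before that it spends unit time in $N_1(D)\cap T(\mu)$. Hence $\vol(A\setminus N_1(D))\le\vol N_1(D)\int_0^\infty e^{-ct}dt$. Part (d) follows from Bishop--Gromov volume comparison.
\end{proof}

\subsection{Hausdorff content}
For $\Theta\subset Y$ let $\HC(\Theta)$ be the infimum of $\sum r_j^2$ over countable covers of $\Theta$ by balls of radii $r_j\le1$. We need a form of the deformation theorem of Federer and Fleming \cite{FF}.

\begin{lem}\label{lem:FF}
For $0<r\le1$ there is $\varepsilon(r)>0$ with the following property. Let $\Theta\subset Y$ be closed and $W\subset Y$ compact. Suppose that for all $x\in W$ the ball $B_{2r}(x)$ is isometric to a ball of $\HH$ and $\HC(\Theta\cap B_{2r}(x))<\varepsilon(r)$. Then:
\begin{itemize}
\item[(i)] there is a map $p:Y\to Y$, homotopic to the identity by a homotopy moving points less than $r$, with $p(\Theta\cap W)$ contained in a finite graph;
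\item[(ii)] a neighbourhood of $W$ has a triangulation of mesh less than $r$ whose 2-skeleton misses $\Theta$.
\end{itemize}
\end{lem}

\begin{proof}
Take a fine triangulation of bounded geometry near $W$, and its dual cell decomposition. In each dual 4-cell, and then in each dual 3-cell, project radially to the boundary from a centre not in the set. The function $|x|^{-2}$ is locally integrable in dimensions $4$ and $3$. So, by averaging, the centres can be chosen so that the content is multiplied by a bounded factor. If $\varepsilon(r)$ is small, the image covers no dual 2-cell, and one more projection proves (i).

Approximate these projections by isotopies. They move $\Theta$ into a thin neighbourhood of the dual 1-skeleton, which misses the original 2-skeleton. Pulling back the triangulation proves (ii).
\end{proof}

\subsection{$L^2$-cohomology}
We use two theorems on $L^2$-Betti numbers.
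\begin{itemize}
\item[(L1)] Let $Q$ be a finite complex and $N\lhd\pi_1Q$. Let $N_i\lhd\pi_1Q$ have finite index. Suppose each element of $N$ lies in $N_i$ for all large $i$, and each other element lies in only finitely many $N_i$. Then the Betti numbers of the covers given by $N_i$, divided by the degrees, converge to the $L^2$-Betti numbers of the cover given by $N$. The same holds for pairs. This is L\"uck approximation; see \cite[Theorem 1.3]{JZ}.
\item[(L2)] If a closed manifold fibres over the circle, then every regular cover that factors through the associated infinite cyclic cover has zero $L^2$-Betti numbers \cite[Theorem 1.39]{Lu}.
\end{itemize}

\begin{defn}
An open set $O\subset Y$ is \emph{isotropic} if $\int_{\HH}\beta\wedge\beta'=0$ for all closed $L^2$ 2-forms $\beta,\beta'$ on $\HH$ that are supported in the preimage of a compact subset of $O$.
\end{defn}

The preimage of an isotropic set in any cover is isotropic.

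\subsection{Geometric limits}\label{sec:geomlim}
Let $X_i=\HH/\Gamma_i$ be admissible, with base points at bounded distance from the thick parts. Conjugate so that the base points lift to the origin. Then elements $\gamma_i\in\Gamma_i$ tending to $1$ are eventually trivial, and a subsequence of $\Gamma_i$ converges in the Chabauty topology to a discrete group $G$. We call $Y=\HH/G$ a \emph{geometric limit}. Compact subsets of $Y$ embed almost isometrically in $X_i$ for large $i$.

More generally, suppose homomorphisms $\rho_i:L'\to\Gamma_i$ converge to an injection $\rho:L'\to G$. Then each compact subset of $\HH/\rho(L')$ admits, for large $i$, a $\rho_i$-equivariant immersion $\Phi_i$ into $X_i$, and suitable lifts of the $\Phi_i$ converge to the identity.

The group $G$ is admissible. An element of finite order is a limit of elements of the same order, which are eventually conjugate to it. This gives (A1). If (A2) failed, $G$ would contain non-commuting Heisenberg translations $a,b$. Their approximants generate elementary subgroups of $\Gamma_i$, by the Margulis lemma. These have abelian subgroups of bounded index, by (A2) and Jordan's theorem. So $[a^n,b^n]=1$ for some $n>0$, which is false.

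\section{The outer region of a complex hyperbolic orbifold}\label{sec:outer}
In this section $\Gamma$ is admissible and geometrically finite, with $M=\Omega/\Gamma$ non-empty and connected. By \cite{Bow}, $\bar X=(\HH\cup\Omega)/\Gamma$ is the union of a compact set and finitely many standard cusp regions. These are products with a half-line, homotopy equivalent to the cusps of $X$. Each end of $M$ is a torus times a half-line and lies in one of them.

\subsection{Straight maps}
Cone off the ends of $M$, calling the cone points \emph{ideal vertices}. Triangulate so that each tetrahedron has at most one ideal vertex, and order the vertices with the ideal ones first. Lift the triangulation to $\Omega$. Send the ordinary vertices equivariantly to points of $\HH$, and the ideal ones to the corresponding parabolic fixed points. Extend over each simplex by geodesic coning from its first vertex.

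This defines a proper \emph{straight map} $f:M\to X$. The geodesic homotopy $H:M\times[0,1]\to\bar X$ from $f$ to the inclusion is proper, because geodesics with both ends near a parabolic point stay near it.

The \emph{centre} of a straight triangle $p_0p_1p_2$ is the point of $[p_1,p_2]$ that corresponds to the point of contact of the incircle in the comparison triangle.

\begin{lem}\label{lem:simplex}
A straight tetrahedron has content at most $C$. The part of a straight triangle at distance at least $R$ from its centre has content at most $Ce^{-R}$.
\end{lem}

\begin{proof}
We use the following $\mathrm{CAT}(-1)$ estimate. If $d(y,y')\le C$ and $x\in[p_0,y]$, then
\[
d(x,[p_0,y'])\le C\,d(y,y')\,e^{-d(x,y)}.
\]
In a triangle with centre $o$, a point $y\in[p_1,p_2]$ is within $Ce^{-d(y,o)}$ of one of the other two sides. So every point $x$ of the triangle is within $Ce^{-d(x,o)}$ of an edge. Apply the estimate again, with $y$ in the face of a tetrahedron opposite to $p_0$. It shows that every point $x$ of the tetrahedron is within $Ce^{-d(x,S)}$ of an edge, where $S$ is the set of centres of the faces.

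The points with $k\le d(x,S)\le k+1$ are therefore covered by $Ce^k$ balls of radius $Ce^{-k}$, and likewise for a triangle. Summing over $k$ gives both claims.
\end{proof}

Say that $\Gamma$ has \emph{weight less than $t$} if $\HC(f(M))<t$ for some straight map. By Lemma \ref{lem:simplex}, the weight is bounded in terms of $M$ alone.

If $M$ is hyperbolic, the weight is less than $C\vol M$. Indeed, the complement of the Margulis tubes of $M$ has a triangulation with at most $C\vol M$ tetrahedra \cite{Th}. Extend it arbitrarily over the tubes. The holonomy of a tube is cyclic. Send all its vertices to the orbit of one point, chosen on the axis, at a fixed point, or very deep in the cusp of that cyclic group. The tube then maps into a geodesic or into a unit ball of $X$.

\subsection{Vanishing of the intersection form}
Cover $f(M)$ by balls that meet it and have $\sum r_j^2<t$. Lift each ball to $\HH$ and take all its $\Gamma$-translates. Let $m_R(x)$ be the sum of $r_j^2$ over the translates that meet $B_R(x)$. Then $\int_Xm_R\le C_Rt$.

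Let $B$ be the closure of $\{m_2\ge\varepsilon(1)\}$. Since $N_1(B)\subset\{m_4\ge\varepsilon(1)\}$, we have
\begin{equation}\label{eq:B}
\vol N_1(B)\le Ct .
\end{equation}
The \emph{outer region} $O$ is the union of the components of $X\setminus B$ whose closures in $\bar X$ meet $M$. Put $U=X\setminus O$. Then $\partial U\subset B\subset U$.

\begin{lem}\label{lem:null}
Let $Q\subset O$ be compact. In every sufficiently deep finite cover $X'$ of $X$, the rational intersection form vanishes on the homology of the preimage of $Q$.
\end{lem}

\begin{proof}
Enlarge $Q$ by paths in $O$, so that each component contains a point that can be joined to $M$ while staying at distance more than $5$ from $f(M)$. Use primes for preimages in a deep cover.

By Lemma \ref{lem:FF}(ii), a neighbourhood of $Q'$ has a triangulation whose 2-skeleton misses $f(M')$. Let $W$ be a thin open neighbourhood of this 2-skeleton. It carries $H_2(Q')$, and each of its components is joined to $M'$ in the complement of $f(M')$. So the proper map $H:M'\times[0,1]\to\bar X'$ has degree one over $W$.

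Let $\beta,\beta'$ be closed 2-forms with compact support in $W$. Their pull-backs have compact support in $M'\times(0,1)$. Products vanish in $H_c^*(M'\times(0,1))$, since supports can be pushed apart. Hence $\int\beta\wedge\beta'=\int H^*\beta\wedge H^*\beta'=0$.
\end{proof}

\begin{lem}\label{lem:poincare}
There is a universal $C$ such that
\begin{equation}\label{eq:P}
\int u^2\le C\int|\nabla u|^2
\end{equation}
for every compactly supported Lipschitz function $u$ on $X$ whose support has distance at least $10$ from $U$.
\end{lem}

\begin{proof}
Work in a cover that is deep over $N_5(\operatorname{supp}u)$. Let $A\subset N_2(\operatorname{supp}u)$ be compact. The chopping theorem of Cheeger and Gromov \cite{CG} gives a smooth domain $A\subset Q\subset N_1(A)$ whose boundary has bounded second fundamental form and area at most $C\vol(N_1(A)\setminus A)$. Thus $\partial Q$ has bounded geometry, and its Betti numbers are at most $C\operatorname{area}\partial Q$.

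By Lemma \ref{lem:null}, $H_2(\partial Q)\to H_2(Q)$ is onto. So
\[
\chi(Q)\le b_0(Q)+b_2(Q)\le C\operatorname{area}\partial Q .
\]
The Euler form of $\HH$ is a positive multiple of the volume form, so the Gauss--Bonnet formula gives $\chi(Q)\ge c\vol Q-C\operatorname{area}\partial Q$. Hence $\vol A\le C\vol(N_1(A)\setminus A)$.

Let $g(x)$ be the average of $u^2$ on $B_1(x)$, and let $g^*(x)=\sup_{B_1(x)}g$. Apply the last inequality to the sets $\{g\ge s\}$ and integrate in $s$. This gives
\[
\int u^2=\int g\le C\int(g^*-g)\le C\int|\nabla(u^2)|,
\]
and \eqref{eq:P} follows from the Cauchy--Schwarz inequality.
\end{proof}

Now let $Y=\HH/G$ be a geometric limit of orbifolds $X_i$ of weight less than $t$. It is not compact, so it has infinite volume. After passing to a subsequence, $B_i$ and $U_i$ converge on compact sets to closed sets $B\subset U\subset Y$. The set $B$ is light by \eqref{eq:B}. The set $U\setminus B$ is open, and \eqref{eq:P} passes to the limit.

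\begin{lem}\label{lem:isotropic}
The set $O=Y\setminus U$ is isotropic.
\end{lem}

\begin{proof}
Let $Q\subset O$ be a compact smooth domain. Remove small balls around the singular points; closed 2-forms can be corrected by exact forms so as to vanish there. For large $i$, $Q$ embeds in $O_i$. A given loop in $Q$ is trivial in $\Gamma_i$ for large $i$ exactly when it is trivial in $G$. So sufficiently deep covers of $X_i$ induce finite covers of $Q$ that converge to its $G$-cover in the sense of (L1).

In these covers the map $H^2(Q,\partial Q)\to H^2(Q)$ is zero, by Lemma \ref{lem:null}. By the exact sequence of the pair, its rank is an alternating sum of Betti numbers of $Q$, $\partial Q$ and $(Q,\partial Q)$. By (L1), the same map vanishes in the reduced $L^2$-cohomology of the $G$-cover. This is the assertion.
\end{proof}

\section{Pluriharmonic functions on an orbifold with a cut}\label{sec:pluri}

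\begin{defn}
A \emph{cut} of $Y$ is a partition $Y=B\sqcup E\sqcup F$ in which $B$ is light and $E,F$ are open sets of infinite volume.
\end{defn}

\begin{prop}\label{prop:pluri}
Let $Y$ be admissible, with a cut $(B,E,F)$. Suppose that an inequality \eqref{eq:P} holds for compactly supported functions whose support has distance at least $11$ from $B\cup F$. Then there are a positive pluriharmonic function $h$ on $Y$ and a closed non-compact set $E_0$ such that $\partial E_0$ is compact, $E_0\setminus E$ is light, and $h$ tends to $0$ at infinity in $E_0$.
\end{prop}

\begin{proof}
\emph{Step 1: construction of $h$.} Put $\varphi=\max(0,1-d(\cdot,B\cup F))$. Then $d\varphi$ is supported in $N_1(B)$, so it is in $L^2$. For $0<\epsilon<1$ let $u\in\varphi+W^{1,2}(Y)$ minimize $\int|\nabla u|^2+\epsilon(u-\varphi)^2$, and let $e$ be the minimum. Then
\[
0\le u\le1,\qquad -\Delta u=\epsilon(\varphi-u),\qquad e=\int\nabla u\cdot\nabla\varphi\le\int|\nabla\varphi|^2 .
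\]
We have $e/\epsilon\to\infty$ as $\epsilon\to0$. Otherwise a subsequence of $u$ would converge locally to a constant $a$ with $a-\varphi\in L^2$, although $E$ and $F$ both have infinite volume.

Put $s=\min(e,1)$ and $h_\epsilon=u/s$. Then $e/s$ is bounded and $\epsilon/s\to0$. The form $(dd^cu)^2$ is exact, and pointwise it is a multiple of the difference between $|dd^cu|^2$ and the square of the trace of $dd^cu$. Integrating it against cut-off functions gives $\|dd^cu\|_2^2\le C\|\Delta u\|_2^2\le C\epsilon e$. Hence
\begin{equation}\label{eq:hess}
\|dd^ch_\epsilon\|_2\to0 .
\end{equation}

Test the equation against $v=\min(u,s)-s\varphi\in W^{1,2}$. Outside $N_1(B)$ we have $(\varphi-u)v\le0$, so
\[
\int_{u<s}|\nabla u|^2\le se+\epsilon s\vol N_1(B).
\]
Thus $\min(h_\epsilon,1)$ has bounded energy. Multiply it by a cut-off vanishing on $N_{11}(B\cup F)$ and apply \eqref{eq:P}. This gives
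\begin{equation}\label{eq:decay}
\int_E\min(h_\epsilon,1)^2\le C .
\end{equation}
So $h_\epsilon<1$ on a definite proportion of a fixed compact set. Each $h_\epsilon$ is a non-negative supersolution of $-\Delta+\epsilon$. The weak Harnack inequality and \eqref{eq:hess} bound it in $W^{2,2}_{\rm loc}$. A subsequence converges in $W^{1,2}_{\rm loc}$ to a pluriharmonic function $h\ge0$ that satisfies \eqref{eq:decay}.

\emph{Step 2: $h$ is positive.} We have $\int d\varphi\wedge d^ch_\epsilon\wedge\omega=ce/s\ge c$. Take $\beta$ from Lemma \ref{lem:thin}(b) and put $\omega'=\omega-d\big(\min(1,d(\cdot,Y_{\thk}))\beta\big)$. By Stokes' theorem and \eqref{eq:hess}, replacing $\omega$ by $\omega'$ changes the integral by $o(1)$. The form $d\varphi\wedge\omega'$ has compact support, by Lemma \ref{lem:thin}(d). So $\int d\varphi\wedge d^ch\wedge\omega'\ge c$. Hence $h$ is non-constant, and therefore positive.

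By \eqref{eq:decay} and Harnack's inequality, $h$ tends to $0$ at infinity in $E\cap Y_{\thk}$.

\emph{Step 3: cusps of rank two.} Since $B\cap Y_{\thk}$ is compact, each end of the frontier of a cusp lies in $E$ or in $F$. We show that for a cusp of rank two it cannot lie in $E$.

Use the Siegel domain $\operatorname{Re}w>|z|^2$, and put $\zeta=w-z^2$ and $y=\operatorname{Im}z$. After conjugation, the cusp group contains a lattice in the group of translations $(z,\zeta)\mapsto(z+a,\zeta+ib)$ with $a,b\in\mathbb R$. Average $h$ over the quotient torus. The result $\bar h$ is a positive pluriharmonic function of $y$ and $\operatorname{Re}\zeta$ alone, so it is affine in these variables.

Consider the orbit tori on a fixed high horosphere $\operatorname{Re}\zeta=2y^2+k$. They are flat tori of constant area, and their lattices are the shears $(a,b)\mapsto(a,b+4ya)$ of one lattice. If this lattice contains a non-zero vector with $a=0$, its shape is periodic in $y$. Otherwise no vector stays short forever, while two independent vectors are never short together. In both cases there is a sequence $y_n$, tending to whichever of $\pm\infty$ we choose, along which the tori have bounded diameter and injectivity radius bounded below.

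These tori stay at bounded distance from the frontier of the cusp. If the chosen end lies in $E$, Harnack's inequality gives $\bar h(y_n,2y_n^2+k)\to0$. An affine function with this property is zero, which is a contradiction.

\emph{Step 4: the set $E_0$.} Let $E_0$ be the closure of the union of $E\cap Y_{\thk}$, the tubes whose frontier lies in $E$, and the cusps of rank one whose frontier has its end in $E$. Only finitely many thin components have a frontier that meets $B$. So $\partial E_0$ is compact, by Step 3. Lemma \ref{lem:thin}(c) shows that $E\cap Y_{\thk}$ is unbounded and that $E_0\setminus E$ is light.

On each thin component $T\subset E_0$ we have $\sup_Th\le\sup_{\partial T}h$. For a tube this is the maximum principle. For a cusp, apply the maximum principle on complex lines whose boundary avoids $q$; they meet $\tilde T$ in relatively compact sets.

It remains to show that $h\to0$ at infinity in a single cusp $\tilde T/P\subset E_0$. Fix $o\in\partial\tilde T$, and let $g$ be the sum of the Green functions of $\HH$ with poles in $Po$. These decay like $e^{-4d}$, so the orbit count $Ce^{3R}$ shows that $g\to0$ at infinity in $\HH/P$. Given $\delta>0$, there is $C$ with $h\le\delta+Cg$ on $\partial\tilde T$. The difference $h-\delta-Cg$ is subharmonic and bounded above on $\tilde T$. The positive harmonic function $\log(2/|1-\langle z,q\rangle|)$ on the ball tends to infinity at $q$. So the Phragm\'en--Lindel\"of principle gives $h\le\delta+Cg$ throughout $\tilde T$.
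\end{proof}

\section{Critical points of a pluriharmonic function}\label{sec:critical}

\begin{prop}\label{prop:critical}
Let $Y$ be admissible and let $h>0$ be pluriharmonic on $Y$. Suppose that $h$ tends to $0$ at infinity in a closed non-compact set $E_0$ with compact frontier. If $S\subset Y$ is closed and $Y\setminus S$ is isotropic, then
\[
\int_{E_0\cap N_3(S)}h=\infty .
\]
\end{prop}

Choose a small regular value $t_0$ such that $E_0\cap\{h\le t_0\}$ has distance more than $10$ from $\partial E_0$. From now on, level and sublevel sets of $h$ are taken in $E_0$. The map $h$ is proper onto $(0,t_0]$. Choose regular values $t_k$ with $1/4\le t_{k+1}/t_k\le1/2$, and put $Q_k=\{t_{k+1}\le h\le t_k\}$. Singular points of $Y$ are critical points of $h$, so $\partial Q_k$ is a closed 3-manifold.

By Harnack's inequality, $h$ is comparable to $t_k$ on $N_3(Q_k)$. So Proposition \ref{prop:critical} follows from the next two lemmas.

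\begin{lem}
We have $\chi(Q_k)\le C\vol\big(N_3(Q_k)\cap N_3(S)\big)$.
\end{lem}

\begin{proof}
Write $Q=Q_k$. Both sides are multiplicative, so we may pass to a deep cover of a neighbourhood of $N_3(Q)$. Let $G$ be the corresponding group and $\tilde Q\subset\HH$ the preimage of $Q$.

On each component of $\partial Q$, the form $d^ch$ is closed and nowhere zero. It is exact on $\HH$, so its periods factor through $G$. Approximate it by a closed form with rational periods that also factor through $G$. This fibres the component over the circle \cite{Ti}. By (L2), $\partial\tilde Q$ has zero $L^2$-Betti numbers. Hence the intersection form on the reduced $L^2$-cohomology $H^2(\tilde Q,\partial\tilde Q)$ is non-degenerate. This space has $G$-dimension at least $\chi(Q)$, because the $L^2$-Betti numbers in degrees $0$ and $4$ vanish.

Triangulate a neighbourhood of $N_2(Q)$ with bounded geometry and small mesh. Let $\mathcal Z$ be the Hilbert $G$-module of $\ell^2$ simplicial 2-cocycles supported over $N_1(Q)$. Pair two cocycles by integrating the product of their Whitney forms. By the $L^2$ de Rham theorem \cite{Do}, this pairing is non-degenerate on a submodule of dimension at least $\chi(Q)$.

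The cocycles that vanish on all triangles meeting $N_1(S)$ form an isotropic submodule. Its codimension is at most the number $n$ of such triangles in $N_1(Q)$. Therefore $\chi(Q)\le2n$, which gives the lemma.
\end{proof}

\begin{lem}
We have $\sum_kt_k\,\chi(Q_k)=\infty$.
\end{lem}

\begin{proof}
\emph{Step 1: a pointwise identity.} The form $\alpha=\partial h$ is holomorphic and closed. Away from its zeros put
\[
\ell=\log|\alpha|^2,\qquad \eta=\frac{i\alpha\wedge\bar\alpha}{|\alpha|^2},\qquad\theta=dd^c\ell,\qquad\sigma=i\partial\ell\wedge\bar\partial\ell .
\]
Move a given point to the origin, so that $\alpha$ is a constant multiple of
\[
dz_1+\sum a_{jk}z_k\,dz_j+O(|z|^2).
\]
Here $a_{12}=a_{21}$, because $\alpha$ is closed. At the origin put $\eta'=i\,dz_2\wedge d\bar z_2$, $v=\eta\wedge\eta'$ and $\lambda=a_{21}dz_1+a_{22}dz_2$. Formula \eqref{eq:norm} gives
\[
\partial\ell=a_{11}dz_1+a_{12}dz_2,\qquad\theta=i\lambda\wedge\bar\lambda-2\eta-\eta' .
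\]
Consequently
\begin{align*}
\eta\wedge\sigma&=|a_{12}|^2v,\\
\theta^2&=\left(4-4|a_{22}|^2-2|a_{12}|^2\right)v,\\
dd^c\eta=(\sigma-\theta)\wedge\eta&=\left(1-|a_{22}|^2+|a_{12}|^2\right)v .
\end{align*}
Therefore
\begin{equation}\label{eq:identity}
\theta^2+6\,\eta\wedge\sigma=4\,dd^c\eta .
\end{equation}
Write $a=|a_{12}|$. This is the norm of $\partial\ell$ restricted to $\ker\alpha$, and $a|\alpha|\le C|\nabla\alpha|$.

\emph{Step 2: integration.} Let $\psi\ge0$ be smooth with compact support in $(0,t_0)$. We claim that
\begin{equation}\label{eq:integrated}
6\int\psi(h)\,\eta\wedge\sigma\le\int\psi''(h)\,i\alpha\wedge\bar\alpha\wedge\sigma+4\pi^2\sum_k\chi(Q_k)\max_{Q_k}\psi(h),
\end{equation}
and that $\chi(Q_k)\ge0$. Passing to a deep cover, we may work on a manifold. Blow up points until the ideal of $\alpha$ is that of a divisor $Z$. Then $\eta$ and $\theta$ extend smoothly, and $dd^c\ell=\theta+2\pi[Z]$ as currents.

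Each connected component $Z_c$ of $Z$ is compact, and $h$ has a constant value $h_c$ on it. Put $m_c=-Z_c\cdot Z_c$, so that $\int_{Z_c}\theta=2\pi m_c$. Near $Z_c$ the form $\alpha$ has a holomorphic primitive that vanishes on $Z_c$. So $m_c\ge0$, by Zariski's lemma.

The contribution of $Z_c$ to the index of $\alpha$ is $K\cdot Z_c-Z_c\cdot Z_c$, where $K$ is the pull-back of the canonical class. This is at least $m_c$, since $K$ is semipositive. The Poincar\'e--Hopf theorem for $\nabla h$ now gives
\[
0\le\sum_{t_{k+1}<h_c<t_k}m_c\le\chi(Q_k).
\]

The form $dd^c\psi(h)=\psi''(h)\,i\alpha\wedge\bar\alpha$ is closed and is divisible by the squared modulus of a local equation of $Z$. So we can integrate by parts with no boundary term along $Z$:
\[
\int dd^c\psi(h)\wedge\sigma=-\int\ell\,dd^c\psi(h)\wedge\theta=-\int\psi(h)\,\theta^2-4\pi^2\sum_c\psi(h_c)m_c .
\]
Also $\int\psi(h)\,dd^c\eta=\int dd^c\psi(h)\wedge\eta=0$, since $\alpha\wedge\eta=0$. Substituting \eqref{eq:identity} proves \eqref{eq:integrated}.

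\emph{Step 3: an upper bound.} Suppose that $\sum t_k\chi(Q_k)<\infty$. The flux of $\nabla h$ through a level set does not depend on the level. So there is $\kappa>0$ with
\begin{equation}\label{eq:flux}
\int_{s<h<t}|\alpha|^2=\kappa(t-s)\qquad(0<s<t\le t_0).
\end{equation}
The Cauchy estimates bound $|\nabla\alpha|^2$ at a point by the integral of $|\alpha|^2$ over the unit ball about it in $\HH$. With Harnack's inequality and \eqref{eq:flux}, this gives $\int_{\delta/2<h<\delta}|\nabla\alpha|^2\le C\delta$ for small $\delta$.

Take $\psi(t)=t$ on $[\delta,t_1]$, with $0\le\psi(t)\le t$ and support in $[\delta/2,t_0)$. We can arrange that $|\psi''|\le C/\delta$ on $[\delta/2,\delta]$, and that $\psi$ does not depend on $\delta$ above $t_1$. Then the right side of \eqref{eq:integrated} stays bounded as $\delta\to0$. So $\int_{h<t_1}ha^2<\infty$. Since $|\alpha|\le Ch$, we obtain
\begin{equation}\label{eq:upper}
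\int_{h<t_1}\frac{a^2|\alpha|^2}{h}<\infty .
\end{equation}

\emph{Step 4: a lower bound.} For a non-zero closed holomorphic 1-form on an open subset of $\HH$, the function $a$ cannot vanish identically. If it did, $|\alpha|$ would be constant on a small holomorphic disc $s\mapsto z(s)$ tangent to $\ker\alpha$. By \eqref{eq:norm} and polarization, the kernel $(1-\langle z(s),z(s')\rangle)^{-1}$ would have finite rank. But its rank is the dimension of the span of all monomials in $z(s)$, which is infinite.

Montel's theorem and Fatou's lemma now give, for each $\epsilon>0$, a constant $C_\epsilon$ such that
\[
\int_{B_1(x)}|\alpha|^2\le C_\epsilon\int_{B_1(x)}a^2|\alpha|^2+\epsilon\int_{B_2(x)}|\alpha|^2
\]
for all closed holomorphic 1-forms on a ball $B_2(x)\subset\HH$. Divide by $h(x)$ and integrate over $\{\delta<h<t\}$, where $t$ is small and fixed. By Harnack's inequality, \eqref{eq:flux} and \eqref{eq:upper}, we get
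\[
c\log(1/\delta)\le C'_\epsilon+C\epsilon\log(1/\delta),
\]
with $c$ and $C$ independent of $\epsilon$. For small $\epsilon$ this fails as $\delta\to0$.
\end{proof}

\section{Geometric limits of orbifolds of bounded weight}\label{sec:limits}

\begin{thm}\label{thm:nocut}
Fix $t$, and consider admissible geometrically finite groups of weight less than $t$.
\begin{itemize}
\item[(a)] The volume of $N_1(U)$ is bounded in terms of $t$.
\item[(b)] No cover of a geometric limit of their orbifolds has a cut.
\end{itemize}
\end{thm}

\begin{proof}
(a) It suffices to show that every sequence $X_i$ has a subsequence with $\vol N_1(U_i)$ bounded. By \eqref{eq:B}, the thick part of $B_i$ is covered by a bounded number of unit balls. After passing to a subsequence, it lies within bounded distance of thick points $x_i^1,\dots,x_i^n$ whose mutual distances tend to infinity. Let $Y$ be the geometric limit at one of these points, with its sets $B$, $U$ and $O$.

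Suppose that $O$ and $U$ both have infinite volume. Then $(B,O,U\setminus B)$ is a cut, and Proposition \ref{prop:pluri} gives $h$ and $E_0$. The set $E_0\cap N_3(U)$ lies in $(E_0\setminus O)\cup N_3(B)$, so it has finite volume. The function $h$ is bounded on it. Since $O$ is isotropic, this contradicts Proposition \ref{prop:critical}.

So one of $U$ and $\bar O$ has finite volume, and hence is light. By Lemma \ref{lem:thin}(d) there is $R$ with the following property for each $j$ and all large $i$: the thick part of $B_{R+1}(x_i^j)\setminus B_R(x_i^j)$ lies entirely in $O_i$ or entirely in $U_i$.

Accordingly, remove the thick part of $B_{R+1}(x_i^j)$ from $U_i\cap(X_i)_{\thk}$, or add it. The resulting set is open and closed in the connected space $(X_i)_{\thk}$. It misses the points near the manifold at infinity, so it is empty. Thus the thick part of $U_i$ lies in $n$ balls of radius $R+1$. Lemma \ref{lem:thin}(c) and \eqref{eq:B} finish the proof.

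(b) Let $Y$ be a geometric limit. By (a), $U$ is light. We first show that an inequality \eqref{eq:P} holds on all of $Y$. Lemma \ref{lem:poincare} and a cut-off give
\[
\|u\|_2^2\le C\|\nabla u\|_2^2+C\int_{N_{12}(U)}u^2 .
\]
Lemma \ref{lem:thin}(a), applied to $\min(1,d(\cdot,Y_{\thk})/R)\,u$, gives
\[
\int_{Y\setminus N_R(Y_{\thk})}u^2\le C\|\nabla u\|_2^2+CR^{-2}\|u\|_2^2 .
\]
For large $R$ these combine to $\|u\|_2^2\le C\|\nabla u\|_2^2+C\int_Ku^2$, where $K=N_{12}(U)\cap N_R(Y_{\thk})$ is compact. If $\|u_n\|_2=1$ and $\|\nabla u_n\|_2\to0$, then a subsequence converges locally to a constant. This constant is $0$, because $Y$ has infinite volume, and that contradicts the last inequality. So the bottom of the spectrum of $Y$ is positive. The same then holds for every cover $Y'$.

Suppose that $Y'$ has a cut. Take $h$ and $E_0$ from Proposition \ref{prop:pluri}, and let $S$ be the preimage of $U$. Let $g'$ be a Green function of $Y'$ with pole at a regular point. By the maximum principle, $h\le Cg'$ on $E_0$. Summing $g'$ over the fibres gives a Green function $g$ of $Y$, up to a constant factor. Hence
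\[
\int_{E_0\cap N_3(S)}h\le C\int_{N_3(U)}g<\infty,
\]
because $N_3(U)$ has finite volume and $g$ is square integrable away from its pole. This contradicts Proposition \ref{prop:critical}.
\end{proof}

\begin{cor}\label{cor:H3}
Let $Y'=\HH/G'$ cover a geometric limit $Y$ as in Theorem \ref{thm:nocut}, and let $T'\subset Y'$ be the preimage of $T(3\mu)$. Then $H_3(Y',T';\Q)=0$.
\end{cor}

\begin{proof}
Let $z$ be a relative cycle. Each component of $T'$ has trivial rational $H_2$, unless its group is parabolic of rank two. Fill in $\partial z$ in the components of the first kind, and cone it to the parabolic point in the others. After multiplying by an integer, we obtain a locally finite integral cycle $\hat z$ with light support.

Intersection with $\hat z$ defines a homomorphism $\lambda:G'\to\Z$. It vanishes on the groups of the cusps used, since their loops can be pushed horizontally away from the cones. In $\HH/\ker\lambda$, the preimage of $\hat z$ is the boundary of a winding number function $w$. This function is locally constant off the cycle and satisfies $w\circ\gamma=w+\lambda(\gamma)$.

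The function $w$ is bounded near any one lift of the compact part of $\hat z$ and of its cones. So for each $n$, the frontier between $\{w>n\}$ and $\{w\le n\}$ is light. By Theorem \ref{thm:nocut}(b), one of these two sets has finite volume.

It follows that $\lambda=0$, and that exactly one of the finitely many values of $w$ is taken on a set of infinite volume. Subtract this value. The support of $w$ is then light, so it meets $Y'\setminus T'$ in a compact set. Hence $z$ bounds modulo $T'$.
\end{proof}

\begin{cor}\label{cor:onto}
For $\Gamma$ as in Section \ref{sec:outer}, the domain $\Omega$ is connected. So the holonomy $\pi_1(M)\to\Gamma$ is onto.
\end{cor}

\begin{proof}
Let $\Gamma_0$ be the stabilizer of a component $\Omega_0$. A straight map lifts to a locally finite cycle $M=\Omega_0/\Gamma_0\to\HH/\Gamma_0$ with light support. The degree of the lifted homotopy $H$ is locally constant off this cycle. It is $1$ near $\Omega_0$ and $0$ near any other component of $\Omega$. So a second component would give a cut of $\HH/\Gamma_0$. This contradicts Theorem \ref{thm:nocut}(b), applied to a constant sequence.
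\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:euler}]
The weight of $\Gamma$ is less than $CV$, and $\pi_1(M)$ has at most $CV$ generators. Cut off the cusp regions and a collar of $M$ to get a compact core of $X$. Let $X'$ be a cover of degree $d$ that is sufficiently deep over this core.

Corollary \ref{cor:onto} gives $b_1(X')\le CVd$, and Corollary \ref{cor:H3} gives $b_3(X')=0$. The boundary of the core of $X'$ is obtained from $M'$ by attaching solid tori and interval bundles along its ends. So its Betti numbers are at most $CVd$.

Triangulate a neighbourhood of the core with bounded geometry. By Lemma \ref{lem:null}, the 2-cycles that use no triangle meeting $N_1(U')$ form an isotropic subspace. Its codimension is at most $Cd\vol N_2(U)$, and twice this number bounds the rank of the intersection form. The radical of the form comes from the boundary. So Theorem \ref{thm:nocut}(a) bounds $b_2(X')/d$, and hence $|\chi(X)|=|\chi(X')|/d$, in terms of $V$.
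\end{proof}

\section{Groups with a given manifold at infinity}\label{sec:finite}
We now prove Theorem \ref{thm:main}. The holonomies are onto by Corollary \ref{cor:onto}. Suppose that $\rho_i:\pi_1(M)\to\Gamma_i$ are holonomies of admissible geometrically finite uniformizations with pairwise distinct kernels. We pass to subsequences freely.

\subsection{The generic holonomy}
Embed $\PU$ in $\mathbf{GL}(8,\mathbb C)$ by the adjoint representation. Choose a subsequence whose Zariski closure $\mathcal V$ in $\operatorname{Hom}(\pi_1M,\mathbf{GL}(8,\mathbb C))$ is minimal. Then $\mathcal V$ is irreducible, and every infinite subsequence is Zariski dense in it.

Let $L$ be the image of the tautological representation $\pi_1(M)\to\mathbf{GL}(8,\mathbb C[\mathcal V])$. Each $\rho_i$ factors through a surjection $L\to\Gamma_i$, still denoted $\rho_i$, with kernel $J_i$. A non-trivial element of $L$ lies in only finitely many $J_i$.

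\begin{lem}\label{lem:nilp}
If $H^1(J_i;\Q)=0$, then $J_i$ is trivial.
\end{lem}

\begin{proof}
Let $\mathfrak m\subset\mathbb C[\mathcal V]$ be the maximal ideal of the point $\rho_i$. The elements of $J_i$ are congruent to $1$ modulo $\mathfrak m$, and $\bigcap\mathfrak m^k=0$ by Krull's theorem. If $J_i\ne1$, take the largest $k$ such that all of $J_i$ is congruent to $1$ modulo $\mathfrak m^k$. Then $g\mapsto g-1$ is a non-zero homomorphism from $J_i$ to the vector space of matrices over $\mathfrak m^k/\mathfrak m^{k+1}$.
\end{proof}

Let $A$ be a $\Q\Gamma_i$-module and let $a\in H^1(L;A)$. Its pull-back to $M$ is Poincar\'e dual to a locally finite cycle $a\cap[M]$. The image of this cycle in $\bar X_i$ lies in
\[
H_2^{lf}(\bar X_i;A)=H_2(X_i,T_c;A),
\]
where $T_c$ is the union of the cusps of $T(4\mu)$.

\begin{prop}\label{prop:cap}
Along a subsequence, $a\cap[M]$ vanishes in $H_2(X_i,T_c;A)$ for all $A$ and $a$.
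\end{prop}

\begin{proof}
The representations $\rho_i$ need not converge. We therefore break the cycle into bounded pieces and a remainder of small content.

\emph{Step 1: the pieces.} Fix one triangulation of $M$, with straight maps $f_i$. Lift everything to the regular cover of $M$ with group $L$, and make all choices equivariantly. Let $o_i(\tau)$ be the centre of the image of a triangle $\tau$.

Fix a small $\epsilon>0$. By Lemma \ref{lem:simplex} there is $R$, independent of $i$, with the following property. Each $\tau$ contains a compact subsurface $D_\tau$ in its interior, depending on $i$, such that
\[
f_i(D_\tau)\subset B_R(o_i(\tau)),\qquad\HC\big(f_i(\overline{\tau\setminus D_\tau})\big)<\epsilon .
\]

Pass to a subsequence so that, for any two faces of a tetrahedron, the distance between their centres is bounded or tends to infinity. Bounded distance divides the faces of each tetrahedron $\Delta$ into classes. For each class take one copy of $\Delta$, with its ideal vertex included. A triangle $\tau$ is a face of two tetrahedra and singles out one copy of each. Glue these two copies along $D_\tau$. The quotient by $L$ is a compact oriented 3-manifold $N$ with boundary, with a homomorphism from the fundamental group of each component to $L$.

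Define $g_i:N\to X_i$ as follows. On each copy, compose $f_i$ with the nearest point projection onto a ball that contains $f_i(D_\tau)$ for all $\tau$ in the class. The radii can be chosen independent of $i$. Then $g_i=f_i$ on each $D_\tau$.

The projections do not increase content. They shrink the surfaces $D_\tau$ of the other classes to sets whose diameter tends to $0$. So if $\epsilon$ is small and $i$ is large, the closed set
\[
\Theta=g_i(\partial N)\cup\bigcup_\tau f_i(\overline{\tau\setminus D_\tau})\subset X_i
\]
has content less than $\varepsilon(\mu/4)$. Lemma \ref{lem:FF}(i) gives a map $p$, close to the identity, and a finite graph $\mathcal G$ with
\[
p(\Theta\cup T(\mu))\subset\mathcal G\cup T(2\mu).
\]

\emph{Step 2: reduction to the pieces.} Put $\mathcal T=\mathcal G\cup T(4\mu)$. Thin parts are locally semialgebraic, so in homology we may treat all these sets as subpolyhedra. The graph has dimension one, and the groups of the tubes are finite or virtually cyclic. Hence $H_2(\mathcal T,T_c;A)=0$. It therefore suffices to prove the vanishing in $H_2(X_i,\mathcal T;A)$.

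Represent $a$ by its values $a_\tau$ on the edges dual to the triangles. Then
\[
a\cap[M]=\sum a_\tau\,\tau,\qquad a\cap[N,\partial N]=\sum a_\tau\,D_\tau .
\]
So in $H_2(X_i,\mathcal T;A)$ our class is the sum, over the components $N'$ of $N$, of the classes $(pg_i)_*(a\cap[N',\partial N'])$. We show that each of these is zero.

\emph{Step 3: one piece.} The set $g_i(N')$ has bounded diameter. If its distance from the thick part tends to infinity, then it eventually lies in $T(\mu)$, and there is nothing to prove. So assume that this distance is bounded.

Lift the tetrahedra of $N'$ along a maximal tree of its dual graph. Their images lie within bounded distance of one centre, which we move to the origin. The remaining gluings are by finitely many elements of $L$. These do not depend on $i$, and they have bounded images under $\rho_i$. Let $L'$ be the group they generate.

Along a subsequence, $X_i$ converges to a geometric limit $Y=\HH/G$, and $\rho_i|_{L'}$ converges to $\rho:L'\to G$. If $\rho(g)=1$, then $\rho_i(g)=1$ for all large $i$, so $g=1$. Thus $\rho$ is injective, and $Y'=\HH/\rho(L')$ is a cover of $Y$. The weights of the $\Gamma_i$ are bounded, so Corollary \ref{cor:H3} applies to $Y'$ and $T'$.

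Let $\Phi_i$ be the immersions of Section \ref{sec:geomlim}. There is a compact polyhedron $K_0\subset Y'$ such that, for large $i$, the map $pg_i|_{N'}$ factors as $\Phi_i\circ g_i'$ with $g'_i:N'\to K_0$. The map $g_i'$ induces the given homomorphism to $L'$, and it sends $\partial N'$ into $T'\cup\mathcal G'$, where $\mathcal G'=\Phi_i^{-1}(\mathcal G)\cap K_0$ is a graph.

Since $\mathcal G'$ has dimension one, the class $g'_{i*}[N',\partial N']$ comes from $H_3(K_0,K_0\cap T';\Q)$. This space has finite dimension. By Corollary \ref{cor:H3}, it maps to zero in $H_3(K_1,K_1\cap T';\Q)$ for a compact set $K_1$ that does not depend on $i$.

The class $a$ restricts to $L'$, and hence to $K_1$. By naturality of the cap product, $g'_{i*}(a\cap[N',\partial N'])$ vanishes in $H_2(K_1,(K_1\cap T')\cup\mathcal G';A)$. For large $i$, the immersion $\Phi_i$ is defined on $K_1$ and maps $K_1\cap T'$ into $T(4\mu)$. So the image of this class in $H_2(X_i,\mathcal T;A)$ is zero.
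\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Take $i$ as in Proposition \ref{prop:cap}, and let $A$ be the module of all functions $\Gamma_i\to\Q$. By Shapiro's lemma,
\[
H^1(L;A)=H^1(J_i;\Q),\qquad H^1(\bar X_i;A)=H^1(\Gamma_i;A)=0 .
\]
So the connecting map $H^1(M;A)\to H^2(\bar X_i,M;A)$ is injective. Poincar\'e duality identifies it with the map $H_2^{lf}(M;A)\to H_2^{lf}(\bar X_i;A)$ induced by inclusion. By Proposition \ref{prop:cap}, every $a\in H^1(L;A)$ therefore pulls back to zero on $M$. This pull-back is injective, because $\pi_1(M)\to L$ is onto.

Hence $H^1(J_i;\Q)=0$, and $J_i$ is trivial by Lemma \ref{lem:nilp}. So infinitely many $\rho_i$ have the same kernel, namely that of $\pi_1(M)\to L$. This contradiction shows that there are only finitely many kernels.

Finally, two uniformizations with the same kernel give an isomorphism of the groups and an equivariant homeomorphism of the domains $\Omega$. Both spaces $\HH\cup\Omega$ are classifying spaces for proper actions of this group. So the homeomorphism extends to an equivariant homotopy equivalence relative to $\Omega$. This completes the proof. \qed

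\end{document}
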